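# A short proof of local existence and uniqueness for the whip equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Preston's theorem on the motion of an inextensible string with one fixed and one free end, at the original regularity and in every dimension. In a parallel frame the problem becomes an unconstrained first-order system. We solve that system by polynomial Galerkin approximation, and one integration by parts gives both existence and uniqueness.

## 1. Introduction

A whip is a curve $\eta(t,\cdot):[0,1]\to\mathbb R^d$ with tension $\sigma$ satisfying

$$
\begin{gathered}
\eta_{tt}=(\sigma\eta')',\qquad |\eta'|=1,\qquad -\sigma''+|\eta''|^2\sigma=|\eta_t'|^2,\\
\eta(t,1)=0,\qquad \sigma(t,0)=\sigma'(t,1)=0 .
\end{gathered}\tag{1}
$$

Primes denote derivatives in the arclength $s$, and the equations hold in the sense of distributions. Let $N_m$ be the space with norm $\|f\|_{N_m}^2=\sum_{j\le m}\int_0^1 s^j|f^{(j)}|^2\,ds$. Call $f\in N_m$ *odd* if its extension by $f(2-s)=-f(s)$ is still $H^m$ near $s=1$.

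**Theorem 1** (Preston [P, Theorem 1.1]). *Let $\gamma\in N_4$ and $w\in N_3$ be odd, with $|\gamma'|=1$ and $\gamma'\cdot w'=0$. For some $T>0$, problem (1) has a solution*
$$\eta\in L^\infty(0,T;N_4)\cap W^{1,\infty}(0,T;N_3),\qquad \eta(0)=\gamma,\quad \eta_t(0)=w .$$
*On any interval $[0,T]$ there is at most one such solution.*

The oddness hypothesis says that $\gamma,\gamma'',w,w''$ vanish at $s=1$. Section 5 shows that this is necessary when $w\ne0$. Uniqueness does not assume that the solution is odd or that its tension is positive.

### Previous results

Reeken [R] treated an infinite hanging string near equilibrium. Şengül and Vorotnikov [SV] constructed Young measure solutions for finite strings. I know of two proofs of Theorem 1.

* Preston [P] approximates the whip by chains of pendula. He needs upper and lower bounds for Green functions, a discrete weighted Sobolev calculus, an interpolation that preserves the constraint, and a separate uniqueness estimate.
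* Iguchi and Takayama [IT1, IT2, IT3] prove a more general theorem in $\mathbb R^3$, which allows gravity and gives strong continuity in time. They develop a linear theory, quasilinearize by differentiating twice in time, and solve the problem in $N_m$ for $m\ge6$. They reach $N_4$ by a priori estimates and approximation of the data.

The recent paper [IT4] treats closed strings, where the tension does not degenerate.

### What is new

The contribution here is the proof. Let $k,\omega\in\mathbb R^{d-1}$ be the components of $\eta''$ and $\eta_t'$ in a normal frame that is parallel along the string. Write $a\wedge b=ab^{\mathsf T}-ba^{\mathsf T}$. After reflection to $0<s<2$, problem (1) becomes

$$k_t=\omega'-Ak,\qquad \omega_t=\sigma k'+2\sigma'k-A\omega, \tag{2}$$

where the skew matrix $A$ and the tension are determined at each time by

$$A'=k\wedge\omega,\quad A(1)=0;\qquad -\sigma''+|k|^2\sigma=|\omega|^2,\quad \sigma(0)=\sigma(2)=0. \tag{3}$$

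This removes two difficulties. First, there is no constraint for an approximation to preserve. Second, the worst term has disappeared. The tangent $u=\eta'$ satisfies $u_{tt}=\sigma u''+2\sigma'u'+\sigma''u$, and at the regularity of Theorem 1 the term $\sigma''u$ just fails to be controlled by the energy. That term is parallel to $u$, so it does not occur in (2). Crude pointwise bounds on the remaining coefficients suffice.

We can therefore solve the nonlinear problem directly at the stated regularity. We use no Green function, discrete calculus, linear existence theory or smoother solutions, and we quote only textbook facts. Sections 2–5 contain the whole proof. Section 6, which is not needed for Theorem 1, recovers Preston's persistence of higher regularity. Gravity, strong continuity in time and convergence of chains are not treated.

The parallel frame is due to Hasimoto [H] and Bishop [B]. It was used for Schrödinger maps in [CSU] and for elastica with bending energy in [BT]. For $d=2$ we have $A=0$, and (2) is the angle equation of [P, §2.1]. The reflection, the tension-weighted energy and the orthogonality behind Lemma 3 also come from [P], where a Galerkin proof is suggested but not carried out.

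## 2. Weighted spaces

Let $I=(0,2)$ and $\rho=s(2-s)\le1$. Integrals are over $I$ unless indicated, and parity refers to $s\mapsto2-s$. Define $X^m_\alpha$ by

$$\|f\|_{m,\alpha}^2=\sum_{j=0}^m\int\rho^{\alpha+j}|f^{(j)}|^2 .$$

We measure pairs $U=(k,\omega)$ in $\mathcal H^m=X_2^m\times X_1^m$, with norm $\|U\|_m$. The reflected data of Theorem 1 satisfy $(\gamma'',w')\in\mathcal H^2$.

For $r>0$ and $f\in H^1_{\rm loc}(I)$ we have Hardy's inequality

$$\sup\rho^r|f|^2+\int\rho^{r-1}|f|^2\le C_r\Big(|f(1)|^2+\int\rho^{r+1}|f'|^2\Big). \tag{4}$$

To prove it, integrate $(s^r|f|^2)'\ge\frac r2s^{r-1}|f|^2-\frac2rs^{r+1}|f'|^2$ from $s$ to $1$, and reflect. In applications the value at $s=1$ is controlled by the ordinary Sobolev inequality.

Suppose $\|U\|_2\le M$. Applying (4) to $k',k,\omega',\omega$ with $r=3,1,2,\frac12$ respectively gives

$$
\begin{gathered}
|k|\lesssim\rho^{-1/2},\quad |k'|\lesssim\rho^{-3/2},\quad |\omega|\lesssim\rho^{-1/4},\quad|\omega'|\lesssim\rho^{-1},\\
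\int\big(|k|^2+\rho^2|k'|^2\big)\lesssim1 .
\end{gathered}\tag{5}
$$

Here and below, implicit constants depend only on the bounds assumed, in this case on $M$.

**Lemma 2.** *If a matrix function satisfies $|g|\lesssim1$, $|g'|\lesssim\rho^{-3/4}$ and $|g''|\lesssim\rho^{-7/4}$, then $\|gf\|_{2,\alpha}\lesssim\|f\|_{2,\alpha}$ for $\alpha=1,2$.*

*Proof.* The terms of $\|gf\|_{2,\alpha}^2$ in which $g$ is differentiated are bounded by a multiple of $\int(\rho^{\alpha+1/2}|f'|^2+\rho^{\alpha-3/2}|f|^2)$. Apply (4) to $f'$ with $r=\alpha+\frac32$, and then to $f$ with $r=\alpha-\frac12$. ∎

For $\alpha\ge1$, let $P_N^\alpha$ be the orthogonal projection of $L^2(\rho^\alpha ds)$ onto the polynomials of degree at most $N$.

**Lemma 3.** *If $f\in X_\alpha^m$ and $j\le m$, then $(P_N^\alpha f)^{(j)}=P_{N-j}^{\alpha+j}f^{(j)}$. Hence $P_N=(P_N^2,P_N^1)$ has norm at most one on every $\mathcal H^m$, and converges strongly to the identity there.*

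*Proof.* If $q$ is a polynomial of degree less than $N$, then

$$\int\rho^{\alpha+1}(f-P_N^\alpha f)'\,q=-\int\rho^\alpha(f-P_N^\alpha f)\big(\rho q'+(\alpha+1)\rho'q\big)=0,$$

because the last factor has degree at most $N$. There are no boundary terms, since $|f|\lesssim\rho^{-\alpha/2}$ by (4). This proves the case $j=1$, and we iterate. Convergence follows from the density of polynomials in $L^2(\rho^{\alpha+j}ds)$. ∎

## 3. The coefficients

If $k,\omega\in L^2(I)$, the Lax–Milgram lemma gives a unique $\sigma\in H_0^1(I)$ solving (3). Since $\sigma''\in L^1$, we have $\sigma\in C^1[0,2]$. With $\sigma$ and $A$ determined by $U=(k,\omega)$, put

$$L_U(\kappa,\phi)=(\phi'-A\kappa,\ \sigma\kappa'+2\sigma'\kappa-A\phi),$$

so that (2) reads $U_t=L_UU$. Also put

$$b=\sigma'-\sigma\rho'/\rho,\qquad \lambda(U)=\inf_I\sigma/\rho .$$

**Lemma 4.** *If $k,\omega\in L^2(I)$ and $\omega\not\equiv0$, then $\lambda(U)>0$.*

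*Proof.* Testing (3) with $\min(\sigma,0)$ gives $\sigma\ge0$. Suppose $\sigma(s_0)=\sigma'(s_0)=0$ for some $s_0\in[0,2]$. Then $\sigma''\le|k|^2\sigma$ gives $\sigma(s)\le2\big|\int_{s_0}^s|k|^2\sigma\big|$. Gronwall's inequality forces $\sigma\equiv0$, so $\omega\equiv0$, a contradiction. Hence $\sigma>0$ in $I$ and $\sigma'(0)>0>\sigma'(2)$. ∎

**Lemma 5.** *Let $\|U\|_2,\|\tilde U\|_2\le M$. Then:*

(a) $|\sigma|\lesssim\rho$, $\ |\sigma'|\lesssim1$, $\ |\sigma''|\lesssim\rho^{-1/2}$, $\ |\sigma'''|\lesssim\rho^{-3/2}$, $\ |b|\lesssim\rho^{1/2}$.

(b) $\|AV\|_2+\|L_UV\|_1\lesssim\|V\|_2$ *for all* $V\in\mathcal H^2$.

(c) $|\sigma-\tilde\sigma|\lesssim\rho\,\|U-\tilde U\|_1$ *and* $\|(L_U-L_{\tilde U})\tilde U\|_0\lesssim\|U-\tilde U\|_0$.

*Proof.* Suppose $\tau\in H_0^1(I)$ solves $-\tau''+|k|^2\tau=f\in L^1$. Test with $\tau$ and use $|\tau|\le\rho^{1/2}\|\tau'\|_{L^2}$. This gives the first of the bounds

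$$\|\tau'\|_{L^2}\le\int\rho^{1/2}|f|,\qquad \|\tau/\rho\|_{L^\infty}\le\|\tau'\|_{L^\infty}\le\int|\tau''|\lesssim\int|f|. \tag{6}$$

The second follows because $\tau'$ has a zero and $\int|k|^2\lesssim1$.

(a) The first two bounds are (6) with $f=|\omega|^2$. The next two follow from (5) and

$$\sigma''=\sigma|k|^2-|\omega|^2,\qquad \sigma'''=\sigma'|k|^2+2\sigma k\cdot k'-2\omega\cdot\omega'.$$

Finally, $\rho b$ vanishes at both endpoints and $(\rho b)'=\rho\sigma''+2\sigma=O(\rho^{1/2})$. So $|\rho b|\lesssim\rho^{3/2}$.

(b) By (5), $|A'|\lesssim\rho^{-3/4}$ and $|A''|\lesssim\rho^{-7/4}$. Thus $A$ is bounded, and Lemma 2 controls $AV$. For $V=(\kappa,\phi)$ we have $\|\phi'\|_{1,2}\le\|\phi\|_{2,1}$. By (a) and (4),

$$\|\sigma\kappa'+2\sigma'\kappa\|_{1,1}^2\lesssim\int\big(\rho^4|\kappa''|^2+\rho^2|\kappa'|^2+|\kappa|^2\big)\lesssim\|V\|_2^2 .$$

(c) Write $\delta$ for differences, so that $\delta\sigma=\sigma-\tilde\sigma$. Then (6) applies to $\tau=\delta\sigma$, with

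$$f=\delta(|\omega|^2)-\tilde\sigma\,\delta(|k|^2),\qquad |f|\lesssim\rho^{-1/4}|\delta\omega|+\rho^{1/2}|\delta k|.$$

By Cauchy–Schwarz and (4), $\int|f|\lesssim\|\delta U\|_1$, which proves the first claim. Cauchy–Schwarz also gives $\|\delta\sigma'\|_{L^2}\le\int\rho^{1/2}|f|\lesssim\|\delta U\|_0$. The second claim now follows from (4) and (5):

$$\int\rho\,|\delta\sigma\,\tilde k'+2\delta\sigma'\,\tilde k|^2\lesssim\|\delta\sigma'\|_{L^2}^2\Big(\int\rho^2|\tilde k'|^2+\sup\rho|\tilde k|^2\Big)\lesssim\|\delta U\|_0^2,$$

$$
\begin{aligned}
\|\delta A\,\tilde U\|_0^2&\lesssim\int\rho^{1/2}|\delta A|^2\lesssim\int\rho^{5/2}|\delta A'|^2\\
&\lesssim\int\big(\rho^2|\delta k|^2+\rho^{3/2}|\delta\omega|^2\big)\le\|\delta U\|_0^2 .\qquad∎
\end{aligned}
$$

## 4. Solving the reduced system

A *solution of (2)* is a bounded map $U:[0,T]\to\mathcal H^2$ that is Lipschitz into $\mathcal H^1$ and satisfies $U_t=L_UU$ for almost every $t$.

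**Proposition 6.**

(a) *If $\|U_0\|_2\le M_0$ and $\lambda(U_0)\ge3\mu$ with $0<\mu\le1$, then (2) has a solution with $U(0)=U_0$ on an interval $[0,T]$, where $T>0$ depends only on $M_0$ and $\mu$.*

(b) *If $U,\tilde U$ solve (2) on $[0,T]$ with the same initial value, and $\omega(t)\not\equiv0$ for all $t$, then $U=\tilde U$.*

*Proof.* Both parts rest on one integration by parts. For polynomials $k,\omega$,

$$\int\rho^{j+1}\Big(\sigma k^{(j)}\cdot\omega^{(j+1)}+\omega^{(j)}\cdot(\sigma k'+2\sigma'k)^{(j)}\Big)=\int\rho^{j+1}\omega^{(j)}\cdot r_j, \tag{7}$$

where $r_j=(\sigma k'+2\sigma'k)^{(j)}-\rho^{-j-1}(\rho^{j+1}\sigma k^{(j)})'$. The terms containing $k^{(j+1)}$ cancel, leaving

$$r_0=bk,\qquad r_1=2bk'+2\sigma''k,\qquad r_2=3bk''+5\sigma''k'+2\sigma'''k .$$

*Uniform bounds.* Solve

$$U_t=P_NL_UU,\qquad U(0)=P_NU_0,$$

among pairs of polynomials of degree at most $N$. By Lemma 5(b,c), this is a locally Lipschitz ordinary differential equation. Set

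$$e_j=\int\rho^{j+1}\big(\sigma|k^{(j)}|^2+|\omega^{(j)}|^2\big),\qquad E=e_0+e_1+e_2 .$$

By Lemmas 3 and 5, for large $N$ we have $\lambda(U(0))\ge2\mu$ and $E(0)\le E_*$, with $E_*$ depending only on $M_0$. Work on an interval where

$$E\le E_*+1\quad\text{and}\quad\lambda(U)\ge\mu. \tag{8}$$

There $\|U\|_2^2\le(E_*+1)/\mu$. Lemma 5(b) gives $\|U_t\|_1\lesssim1$, and then Lemma 5(c) gives $|\sigma_t|\lesssim\rho$.

In the equation for $k$ we have $P_N^2\omega'=\omega'$. By Lemma 3, the projection in the equation for $\omega$ disappears when we differentiate $j$ times and pair with $\rho^{j+1}\omega^{(j)}$. So (7) gives

$$\frac12\frac{de_j}{dt}=\int\rho^{j+1}\Big(\tfrac12\sigma_t|k^{(j)}|^2+\omega^{(j)}\cdot\big(r_j-(A\omega)^{(j)}\big)-\sigma k^{(j)}\cdot\big(P_N^2(Ak)\big)^{(j)}\Big). \tag{9}$$

For $j\le2$, the terms containing $A$ are bounded by Lemmas 3 and 5(b). By Lemma 5(a) and (5),

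$$\int\rho^{j+1}|r_j|^2\lesssim\int\big(\rho^4|k''|^2+\rho^2|k'|^2+|k|^2\big)\lesssim1 .$$

Thus $dE/dt\le C$ and $|\sigma_t|\le C\rho$, with $C=C(M_0,\mu)$. By continuity, the approximate solution exists and satisfies (8) up to time $T=\mu/(2C)$.

*Passage to the limit.* The approximations $U_N$ are bounded in $\mathcal H^2$ and uniformly Lipschitz into $\mathcal H^1$. In particular, they are uniformly bounded and Lipschitz on compact subsets of $[0,T]\times I$. By Arzelà–Ascoli, a subsequence converges locally uniformly to some $U$.

For each $t$, (5) and dominated convergence give $U_N(t)\to U(t)$ in $\mathcal H^0$, hence weakly in $\mathcal H^2$. So $U$ inherits both bounds. By Lemma 5(b,c),

$$L_{U_N}U_N-L_UU=(L_{U_N}-L_U)U_N+L_U(U_N-U)$$

is uniformly bounded in $\mathcal H^0$ and tends weakly to zero for each $t$. Pair the time-integrated equation with a fixed polynomial and let $N\to\infty$. We obtain $U(t)=U_0+\int_0^tL_UU\,dt$, which proves (a).

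*Uniqueness.* By Lemmas 4 and 5(c), $\lambda(U(t))$ is positive and continuous, and $|\sigma_t|\lesssim\rho$. Let $V=U-\tilde U=(\kappa,\phi)$. Then $e=\int\rho(\sigma|\kappa|^2+|\phi|^2)$ is comparable to $\|V\|_0^2$ on $[0,T]$, and Lemma 5(c) gives $\|V_t-L_UV\|_0\lesssim\|V\|_0$.

Identity (7) with $j=0$ holds for $(\kappa,\phi)$, since the boundary term $\rho\sigma\kappa\cdot\phi$ vanishes by (5). As $A$ is skew,

$$\frac{de}{dt}\le\int\rho\big(\sigma_t|\kappa|^2+2b\,\kappa\cdot\phi\big)+Ce\lesssim e .$$

Since $e(0)=0$, Gronwall's inequality gives $V=0$. ∎

## 5. Proof of Theorem 1

### Frames

Write $R\in SO(d)$ as $R=(u\,|\,Q)$, where $u$ is the first column. For vectors $k,\omega$ and a skew matrix $A$, put

$$K=\begin{pmatrix}0&-k^{\mathsf T}\\k&0\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&-\omega^{\mathsf T}\\\omega&A\end{pmatrix}.$$

A *parallel frame* along a unit vector field $u(s)$ is a solution $R=(u\,|\,Q)$ of

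$$R'=(u'\wedge u)R,\qquad\text{equivalently}\qquad R'=RK\ \text{ with }k=Q^{\mathsf T}u'. \tag{10}$$

Any $R(1)\in SO(d)$ with first column $u(1)$ extends uniquely to a parallel frame, because $u'\wedge u$ is skew and maps $u$ to $u'$.

For a parallel frame and any field $v=Q\omega$ orthogonal to $u$,

$$\|(u',v)\|_2\ \text{ and }\ \|(k,\omega)\|_2\ \text{ are each bounded in terms of the other.} \tag{11}$$

Indeed, given either bound, (5) and the corresponding equation in (10) yield $|R'|\lesssim\rho^{-1/2}$ and $|R''|\lesssim\rho^{-3/2}$. So Lemma 2 applies to $Q$ and $Q^{\mathsf T}$.

For a time-dependent frame, the compatibility condition for $R'=RK$ and $R_t=R\Omega$ is $K_t-\Omega'=K\Omega-\Omega K$. Multiplying out the blocks, this is equivalent to

$$k_t=\omega'-Ak,\qquad A'=k\wedge\omega. \tag{12}$$

The two frame equations say that $u'=Qk$, $Q'=-uk^{\mathsf T}$, $u_t=Q\omega$ and $Q_t=QA-u\omega^{\mathsf T}$. They imply

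$$u_{tt}-(\sigma u)''=Q\big(\omega_t+A\omega-\sigma k'-2\sigma'k\big)+\big(-\sigma''+|k|^2\sigma-|\omega|^2\big)u. \tag{13}$$

To justify these computations we use the following consequence of the compact embedding $H^2\subset C^1$ on bounded intervals.

$(*)$ A function of $t$ that is bounded in $H^2_{\rm loc}(I)$ and Lipschitz into $H^1_{\rm loc}(I)$ is continuous into $C^1_{\rm loc}(I)$. It is also locally Lipschitz in $(t,s)$.

### Existence

If $w=0$, take $\eta=\gamma$ and $\sigma=0$. Suppose $w\ne0$, which forces $d\ge2$, and extend $\gamma,w$ oddly to $I$.

Choose a parallel frame $R_0=(\gamma'\,|\,Q_0)$. It is even, by uniqueness in (10). Put

$$U_0=(k_0,\omega_0)=(Q_0^{\mathsf T}\gamma'',\,Q_0^{\mathsf T}w').$$

Then $U_0\in\mathcal H^2$ by (11), $k_0$ is odd, and $\omega_0$ is even and not identically zero. Lemma 4 and Proposition 6(a) give a solution $U$ of (2). Shrinking $T$ if necessary, we have $\omega(t)\not\equiv0$ on $[0,T]$.

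The system is invariant under $(k,\omega)(s)\mapsto(-k,\omega)(2-s)$. By Proposition 6(b), $k$ therefore stays odd, and $\omega,A,\sigma$ stay even.

For each $s$, solve $R_t=R\Omega$ with $R(0)=R_0$. The solution is even and lies in $SO(d)$. By $(*)$ and (12), the matrices $\Omega,\Omega',K,K_t$ are continuous. So we may differentiate in $s$, and (12) gives

$$(R'-RK)_t=(R'-RK)\Omega .$$

Since $R'=RK$ initially, this holds for all $t$. By (13), the first column $u$ satisfies $u_{tt}=(\sigma u)''$.

Set $\eta(t,s)=\int_1^su(t,x)\,dx$. Evenness gives $\sigma'=0$ and $(\sigma u)'=0$ at $s=1$. Hence $\eta$ solves (1), with data $\gamma,w$. By (11), $(\eta'',\eta_t')$ is bounded in $\mathcal H^2$. The functions $\eta,\eta',\eta_t$ are bounded, because $|u|=1$ and $|u_t|\lesssim\rho^{-1/4}$. So $\eta$ lies in the required class.

### Uniqueness

Let $\eta$ be any solution in that class. By (4), $\eta''$ and $\eta_t'$ are bounded in $L^2(0,1)$. Applying (6) to the even extension of $\sigma$ shows that $\sigma,\sigma'$ are bounded. Thus $\eta_{tt}\in L^\infty(0,T;L^2)$, and

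$$\frac{d}{dt}\int_0^1|\eta_t|^2=-2\int_0^1\sigma\,\eta'\cdot\eta_t'=0 .$$

If $w=0$, this gives $\eta=\gamma$.

Suppose $w\neq0$. Then $\eta_t'(t)\not\equiv0$, because $\eta_t(t)\not\equiv0$ and $\eta_t(t,1)=0$. Lemma 4, applied to the even extension of $\sigma$, gives $\sigma(t,1)>0$. The equation of motion holds in $H^1(\frac12,1)$ for almost every $t$, and its trace at $s=1$ is $0=\sigma\eta''$. Therefore $\eta,\eta'',\eta_t,\eta_t''$ all vanish at $s=1$. So the odd extension of $\eta$ keeps its regularity and solves the same equations on $I$.

Put $u=\eta'$. The pair $(u',u_t)$ is bounded in $\mathcal H^2$. Lemma 5(a), applied to this pair, shows that $u_{tt}=(\sigma u)''$ is bounded in $H^1_{\rm loc}$. Hence $(*)$ applies to $u'$ and $u_t$, and the $\mathcal H^2$ bound holds for every $t$. (Letting $t\to0$ also shows that the data had to be odd.)

Define $R(t,1)$ by solving $R_t=(u_t\wedge u)R$ at $s=1$, starting from $R_0(1)$. Extend it in $s$ as a parallel frame along $u(t,\cdot)$. Since $u'\wedge u$ is $C^1$ in $(t,s)$, the frame is $C^1$ and has a continuous mixed derivative.

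The matrix $R^{\mathsf T}R_t$ has the form $\Omega$, with $\omega=Q^{\mathsf T}u_t$ and $A=Q^{\mathsf T}Q_t$. At $s=1$ we have $A=Q^{\mathsf T}(u_t\wedge u)Q=0$. By (12) and (13), $U=(k,\omega)$ satisfies (2)–(3) with initial value $U_0$. It is bounded in $\mathcal H^2$ by (11), hence Lipschitz into $\mathcal H^1$ by Lemma 5(b).

By Proposition 6(b), the data determine $U$. They then determine $R$ through $R_t=R\Omega$, and finally $\eta=\int_1^su$. This proves Theorem 1. ∎

## 6. Higher regularity

The same approximation gives Preston's persistence result [P, Corollary 7.6].

**Theorem 7.** *In Theorem 1, suppose also that $\gamma\in N_{m+2}$ and $w\in N_{m+1}$ are odd, where $m\ge3$. Then on every interval $[0,T]$ on which the solution of Theorem 1 exists, it belongs to $L^\infty(0,T;N_{m+2})\cap W^{1,\infty}(0,T;N_{m+1})$.*

*Proof.* We may assume $w\neq0$.

*Products.* For $n\ge2$, put $\theta=\frac12+\frac1n\le1$ and $L^2_*=L^2(ds/\rho)$. Define

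$$[f]_\beta=\max_{0\le j<n}\|\rho^{\beta+\theta j}f^{(j)}\|_{L^\infty}+\max_{1\le j\le n}\|\rho^{\beta+\theta j}f^{(j)}\|_{L^2_*}.$$

The square of the term with $j=n$ is $\int\rho^{2\beta+n+1}|f^{(n)}|^2$. We use three facts.

1. $[fg]_{\beta_1+\beta_2}\lesssim[f]_{\beta_1}[g]_{\beta_2}$, and this holds for each term of the Leibniz expansion separately. For the $L^2_*$ bounds, put the factor with fewer derivatives in $L^\infty$.
2. $[f]_{1/2}$ is comparable to $\|f\|_{n,2}$, and $[f]_0$ to $\|f\|_{n,1}+\|f\|_{L^\infty}$. To see this, descend from $j=n$ using (4) and $\theta\le1$.
3. For $j<n$, the norms of $\rho^{\theta(j+1)}f^{(j)}$ in $L^\infty$ and $L^2_*$ are $\lesssim[f]_1$. This is (4) with $r=2\theta(j+1)$.

*The energy estimate.* Suppose $U_0\in\mathcal H^m$ in Proposition 6(a). We show by induction on $m$ that the Galerkin approximations are bounded in $\mathcal H^m$ on the same time interval. Take $n=m-1$ and assume the bound in $\mathcal H^n$.

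Let $W=1+\|\omega\|_{L^\infty}$. By (4), $\|\omega\|_{H^1}\lesssim\|U\|_3$, so

$$W^2\lesssim1+\|\omega\|_{L^2}\|\omega\|_{H^1}\lesssim1+\|U\|_m .$$

Put $h=|k|^2$. Facts 1 and 2 give $[k]_{1/2}+[h]_1\lesssim1$ and $[\omega]_0+[A']_{1/2}\lesssim W$. We also have $[\sigma'']_0\lesssim W^2$, by induction on $l\le n$ in the formula

$$\sigma^{(l+2)}=\sigma h^{(l)}+\sum_{i=1}^l\binom li\sigma^{(i)}h^{(l-i)}-(|\omega|^2)^{(l)} .$$

For the first term use $|\sigma|\lesssim\rho$, and for the last use Fact 1. For the sum, apply Fact 3 to $h$ and use $|\sigma^{(i)}|\lesssim W^2\rho^{-\theta(i-1)}$. This last bound follows from Lemma 5(a) when $i=1$, and from the earlier steps of the induction when $i\ge2$.

Now take $j=m$ in (9). The expansions of $(Ak)^{(m)}$, $(A\omega)^{(m)}$ and $r_m$ contain $Ak^{(m)}$, $A\omega^{(m)}$ and $(m+1)bk^{(m)}$. These terms and the term with $\sigma_t$ contribute $O(\|U\|_m^2)$. All other terms are multiples of

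$$(A')^{(i)}k^{(n-i)},\qquad (A')^{(i)}\omega^{(n-i)},\qquad(\sigma'')^{(i)}k^{(n-i)},\qquad 0\le i\le n .$$

By Fact 1, the first is $O(W^2)$ in $L^2(\rho^{m+2}ds)$, and the other two are $O(W^2)$ in $L^2(\rho^{m+1}ds)$. Using Lemma 3 and (8), we get

$$\frac{de_m}{dt}\lesssim1+\|U\|_m^2\lesssim1+e_m .$$

Gronwall's inequality completes the induction, and the bound passes to the limit for every $t$.

*Return to the whip.* Statement (11) also holds in $\mathcal H^m$. Take $n=m$ and note that $[f]_1\le[f]_{1/2}$. If $[k]_{1/2}\lesssim1$, repeated differentiation of $R'=RK$ and Fact 3 give $[R]_0\lesssim1$. If instead $[u']_{1/2}\lesssim1$, Fact 3 gives $[u]_0\lesssim1$, and the same argument applies to $R'=(u'\wedge u)R$. Since $X_1^m\subset L^\infty$, Facts 1 and 2 show that multiplication by $Q$ or $Q^{\mathsf T}$ is bounded on $\mathcal H^m$.

Now let $U$ correspond to the given whip on $[0,T]$, so that $U(0)\in\mathcal H^m$. On this interval $\|U(t)\|_2$ is bounded and $\lambda(U(t))$ has a positive minimum. Proposition 6(a) can therefore be restarted at any time with a fixed step length, and by Proposition 6(b) it reproduces $U$. Finitely many steps bound $U$ in $\mathcal H^m$ on $[0,T]$. Hence $(\eta'',\eta_t')$ is bounded in $\mathcal H^m$, as required. ∎
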